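\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Finite-Energy Existence for the 2D Isothermal Compressible Navier--Stokes Equations}
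\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yu's theorem that the 2D isothermal compressible
Navier--Stokes equations have a global renormalized weak solution for all
data of finite energy. We test the momentum equation against two smooth
kernels. The first bounds the mass of small discs. The second controls the
effective viscous flux and the tails of the pressure. A single computation
of the variance of a truncated square root of the density then gives strong
convergence. The argument uses no Radon transform, no singular integral and
no entropy comparison, and it applies to every bounded domain.
\end{abstract}

\section{Introduction}\label{sec:intro}

The existence of renormalized weak solutions for planar isothermal flow with
arbitrary data of finite energy was settled recently by Yu \cite{Yu}. The
purpose of this paper is to prove that result by a shorter and more
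elementary route. The equations are
\begin{align}
 \partial_t\rho+\Div(\rho u)&=0,\label{eq:mass}\\
 \partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla p(\rho)&=\Div\mathbb S(u),
 \label{eq:mom}\\
 \mathbb S(u)&=\mu(\nabla u+\nabla u^{\mathsf T})+\lambda\Div u\,I,
 \label{eq:stress}
\end{align}
posed in a bounded domain $\Omega\subset\R^2$, with $u=0$ on $\partial\Omega$
and constants $\mu>0$, $\mu+\lambda\ge0$. The isothermal law is
$p(\rho)=\rho$. To treat it together with its approximations, fix
$\beta\ge6$ and put, for $\delta\ge0$,
\[
 p_\delta(s)=s+\delta s^\beta,\qquad
 \mathcal E_\delta(\rho,m)=\int_\Omega\Bigl(\frac{|m|^2}{2\rho}
   +\rho\log\rho-\rho+1+\frac{\delta\rho^\beta}{\beta-1}\Bigr)dx .
\]
Where $\rho=0$, the quotient $|m|^2/\rho$ is $0$ if $m=0$ and $+\infty$
otherwise. The initial density and momentum are only required to satisfy
\begin{equation}\label{eq:data}
 \rho_0\ge0,\qquad \mathcal E_\delta(\rho_0,m_0)<\infty .
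\end{equation}

For $p(\rho)=\rho^\gamma$ in the plane, the theory of Lions \cite{Lions},
Feireisl \cite{F01} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP} covers
$\gamma>1$. At $\gamma=1$ the energy controls only $\rho\log\rho$, and one
must exclude both concentration and oscillation. Plotnikov and Weigant
\cite{PW} excluded concentration. They estimated the Radon transform of the
density, deduced a local $L^{1+\alpha}$ bound, and obtained distributional
solutions for bounded positive initial densities. Yu \cite{Yu} excluded
oscillation. His proof starts from the two estimates of \cite{PW} and derives
the effective flux identity from a Coifman--Meyer commutator bound. It then
shows that the weak limit is renormalized, and ends with a comparison of
truncated entropies.

Two later preprints concern three dimensions and $\gamma>1$. Hong, Peng and
Zhu \cite{HPZ} reach $\gamma>4/3$ with a test field built by optimal
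transport, for which inertia has a good sign. Liu and Zhang \cite{LZ} reach
$\gamma>9/8$. They also show that a bound on the momentum in
$L^2_tH^{-1+\sigma}_x$, $\sigma>0$, gives integrability of the pressure and
compactness for every $\gamma>1$. Their argument uses a fractional Riesz
commutator and renormalization of the limit. Proposition~\ref{prop:momentum}
below is a momentum bound of this kind, and it plays the same role here.

We write $Q_T=(0,T)\times\Omega$. For $\delta=0$ the following notion of
solution is the one in \cite{Yu}.

\begin{definition}[Finite-energy renormalized weak solution]\label{def:sol}
Assume \eqref{eq:data}. A pair $(\rho,u)$, with $\rho\ge0$ and $m=\rho u$, is
a \emph{solution on $Q_T$ with pressure $p_\delta$} if it has the following
properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $u\in L^2(0,T;H^1_0(\Omega))$. The maps $t\mapsto\rho(t),m(t)$ are
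weakly continuous from $[0,T]$ to $L^1(\Omega)$, and $\rho(0)=\rho_0$,
$m(0)=m_0$.
\item For all $\psi,\varphi\in C_c^\infty([0,T)\times\R^2)$, with $\varphi$
vector valued and zero on $\partial\Omega$,
\begin{gather}
 \int_{Q_T}(\rho\,\partial_t\psi+m\cdot\nabla\psi)
   +\int_\Omega\rho_0\psi(0)=0,\label{weak:mass}\\
 \int_{Q_T}\bigl[m\cdot\partial_t\varphi
   +(m\otimes u+p_\delta(\rho)I-\mathbb S(u)):\nabla\varphi\bigr]
   +\int_\Omega m_0\cdot\varphi(0)=0.\label{weak:mom}
\end{gather}
\item For the same $\psi$, and each $b\in C^1([0,\infty))$ with $b'$ of
compact support,
\begin{equation}\label{weak:ren}
 \int_{Q_T}\bigl[b(\rho)(\partial_t\psi+u\cdot\nabla\psi)
   +(b(\rho)-\rho b'(\rho))\psi\Div u\bigr]+\int_\Omega b(\rho_0)\psi(0)=0.
\end{equation}
\item For almost every $t\in(0,T)$,
\begin{equation}\label{eq:energy}
 \mathcal E_\delta(\rho(t),m(t))+\int_0^t\!\int_\Omega\mathbb S(u):\nabla u
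 \le\mathcal E_\delta(\rho_0,m_0).
\end{equation}
In particular, $\rho\in L^\infty_t(L\log L)$ and
$\sqrt\rho\,u\in L^\infty_tL^2_x$.
\end{enumerate}
The solution is \emph{global} if this holds for every finite $T$.
\end{definition}

Our first theorem is a compactness statement that needs only the energy
bounds. The main case is $\Omega_n=\Omega$, $\delta=0$. The extra generality
lets us quote the classical theory on smooth domains only.

\begin{maintheorem}[Sequential stability]\label{thm:A}
Let $\Omega_n\subset\Omega$ be domains such that each compact subset of
$\Omega$ lies in $\Omega_n$ for large $n$, and let $0\le\delta_n\to\delta$.
Let $(\rho_n,u_n)$ be solutions on $(0,T)\times\Omega_n$ with pressure
$p_{\delta_n}$, extended by zero. Suppose that their data satisfy
\[
 (\rho_{0,n},m_{0,n})\to(\rho_0,m_0)\ \text{in }L^1(\Omega),\qquad
 \mathcal E_{\delta_n}(\rho_{0,n},m_{0,n})\to
 \mathcal E_\delta(\rho_0,m_0)<\infty .
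\]
Then there is a solution $(\rho,u)$ on $Q_T$, with pressure $p_\delta$ and
data $(\rho_0,m_0)$, such that along a subsequence
\begin{align*}
 \rho_n&\to\rho&&\text{strongly in }L^1(Q_T),\\
 u_n&\rightharpoonup u&&\text{weakly in }L^2(0,T;H^1_0(\Omega)),\\
 \rho_nu_n&\rightharpoonup\rho u&&\text{weakly in }L^1(Q_T),\\
 \rho_nu_n\otimes u_n&\to\rho u\otimes u&&\text{in }\mathcal D'(Q_T),\\
 p_{\delta_n}(\rho_n)&\to p_\delta(\rho)
   &&\text{strongly in }L^1((0,T)\times D)\text{ for all }D\Subset\Omega .
\end{align*}
\end{maintheorem}

\begin{maintheorem}[Global existence]\label{thm:B}
Let $\Omega\subset\R^2$ be a bounded domain, and let $(\rho_0,m_0)$ satisfy
\eqref{eq:data} with $\delta=0$. Then \eqref{eq:mass}--\eqref{eq:stress} with
$p(\rho)=\rho$ has a global finite-energy renormalized weak solution with
these data. It is a limit of solutions in $\Omega$ with pressures
$p_{\delta_n}$, $\delta_n\downarrow0$, and the densities converge strongly in
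$L^1(Q_T)$ for all $T<\infty$.
\end{maintheorem}

For $C^2$ domains, Theorem~\ref{thm:B} is the main theorem of \cite{Yu}.
Theorem~\ref{thm:A} also recovers the stability theorem of that paper; see
Remark~\ref{rem:yu}. The proof has three steps.

First, we test the momentum equation with the convolution of the density and
$\nabla\sqrt{r^2+|x|^2}$. The kernel is the gradient of a convex function, so
inertia has a sign, and we get a bound on the mass of discs of radius $r$.
This is an interaction Morawetz estimate, a device from the theory of
Schr\"odinger equations \cite{CKSTT,PV}. For the present system the sign was
found in \cite{PW}, and our bound is a weak form of the Radon estimate proved
there.

Second, let $\eta_r$ be a radial mollifier and $F=p-(2\mu+\lambda)\Div u$.
We test with the convolution of a bounded function $b(\rho)$ and the smooth
kernel $x\eta_r(x)$. Integration in $r$ gives, for each cutoff $\phi$,
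\begin{equation}\label{intro:flux}
 \int\phi\,F\,\bigl(b(\rho)-\eta_h*b(\rho)\bigr)=O(h^{1/8})
\end{equation}
uniformly along the sequence. This one estimate yields uniform integrability
of the pressure and Lions' effective flux identity. The limiting momentum
equation is not needed for either. Quantitative comparison of the density at
nearby points is in the spirit of Bresch and Jabin \cite{BJ}.

Third, we compute the evolution of the variance of
$\sqrt{\rho/(1+\eps\rho)}$ under the Young measure. The flux identity gives a
sign to the main term, and the remainder vanishes as $\eps\to0$. Weak limits
of fractional powers of the density were already used by Lions
\cite[Chapter~5]{Lions}. The oscillation bound that controls the remainder
goes back to \cite{F01,FNP}, and the idea of using it as a dominating
function at $\gamma=1$ is Yu's. We never have to show that the weak limit is
renormalized before strong convergence is known.

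Apart from textbook analysis we use three published results, each stated
where it is needed. They are existence for the pressure $p_\delta$ with
$\delta>0$ fixed, the fundamental theorem on Young measures, and the
DiPerna--Lions commutator lemma. No result of \cite{Yu,PW,HPZ,LZ} is used.

Section~\ref{sec:approx} contains the first step, and
Section~\ref{sec:limits} applies it to the convective term.
Sections~\ref{sec:flux} and~\ref{sec:strong} contain the second and third
steps. The two theorems are proved in Section~\ref{sec:existence}.

\section{Approximation and the interaction estimate}\label{sec:approx}

\subsection{Artificial pressure and energy bounds}

The approximate solutions come from the classical theory, in which the
pressure grows like the large power $\rho^\beta$.

\begin{proposition}[Fixed artificial pressure]\label{prop:classical}
Let $\Omega$ have $C^\infty$ boundary, and let $\delta>0$ and $T<\infty$.
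If $(\rho_0,m_0)$ satisfies \eqref{eq:data} and $\rho_0$ is bounded, then a
solution on $Q_T$ with pressure $p_\delta$ and these data exists.
\end{proposition}

This is \cite[Theorem~7.2 and Section~7.5]{Lions}; see also
\cite[Chapter~7]{Fbook}. The same approximation is the starting point of
\cite{PW} and \cite{Yu}.

Until the proof of Theorem~\ref{thm:A} is complete, we work under its
hypotheses. Write $Q=Q_T$ and
\[
 m_n=\rho_nu_n,\quad p_n=p_{\delta_n}(\rho_n),\quad d_n=\Div u_n,\quad
 \nu=2\mu+\lambda>0,\quad F_n=p_n-\nu d_n .
\]
Functions are extended by zero to $\R^2$, and convolutions act in $x$.
The letter $\phi$ always denotes a nonnegative function in $C_c^\infty(Q)$,
and $n$ is taken so large that $\supp\phi\subset(0,T)\times\Omega_n$.
Constants $C$ may depend on $\phi$, $T$, $\Omega$, the coefficients and the
bound on the initial energies. They do not depend on $n$, nor on the
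parameters $r,h,\eps\in(0,1]$. We fix a radial mollifier
$0\le\eta\in C_c^\infty(B_1)$ with $\int\eta=1$, and set
$\eta_r=r^{-2}\eta(\cdot/r)$.

For $v,\varphi\in H^1_0(\Omega;\R^2)$, integration by parts gives
\begin{equation}\label{eq:divcurl}
 \int_\Omega\mathbb S(v):\nabla\varphi
 =\int_\Omega(\nu\Div v\,\Div\varphi+\mu\curl v\,\curl\varphi).
\end{equation}
Hence the energy inequality implies
\begin{equation}\label{eq:bounds}
 \operatorname*{ess\,sup}_{0<t<T}\int_\Omega
 \bigl(\rho_n\log(1+\rho_n)+\rho_n|u_n|^2+|m_n|+p_n\bigr)
 +\|u_n\|_{L^2_tH^1_x}^2\le C .
\end{equation}

Let $\mathcal B$ be the class of $b\in C([0,\infty))\cap C^1((0,\infty))$ such
that $b(s)$ and $sb'(s)$ are bounded and tend to zero as $s\to0$. Put
$\widehat b(s)=b(s)-sb'(s)$. For $b\in\mathcal B$,
\begin{equation}\label{eq:ren}
 \partial_tb(\rho_n)+\Div(b(\rho_n)u_n)=\widehat b(\rho_n)\,d_n
 \quad\text{on }(0,T)\times\R^2,
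\end{equation}
with initial value $b(\rho_{0,n})$ in the sense of \eqref{weak:ren}. To see
this, take a smooth concave $\tau$ that is the identity on $[0,1]$ and is
constant near infinity. Apply \eqref{weak:ren} to
$b_j(s)=b(1/j+j\tau(s/j))$. Since $0\le s\tau'(s)\le\tau(s)$, we have
$b_j\to b$ and $\widehat b_j\to\widehat b$ pointwise and boundedly, and
\eqref{eq:ren} follows. We shall use the truncations
\begin{equation}\label{eq:zq}
 z_\eps(s)=\frac{s}{1+\eps s},\quad q_\eps=\sqrt{z_\eps},
 \qquad\text{for which}\quad
 \widehat z_\eps=\eps z_\eps^2,\quad
 \widehat q_\eps=\tfrac12(q_\eps+\eps q_\eps^3).
\end{equation}
Both are increasing and belong to $\mathcal B$, and $z_\eps$ is $1$-Lipschitz.

\subsection{Gradient tests in the momentum equation}

Both of our estimates come from the following lemma.

\begin{lemma}[Gradient tests]\label{lem:test}
Let $w,g$ be supported in $[0,T]\times\overline\Omega$, with $w$, $wu_n$, $g$
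integrable and $\partial_tw+\Div(wu_n)=g$ on $(0,T)\times\R^2$. Let
$a\in C^\infty(\R^2;\R^2)$ be a gradient field, and set $A=a*w$. Then
\begin{equation}\label{eq:test}
 \Bigl|\int_Q\phi\,F_n\,(\Div a)*w+\int_Q\phi\,m_n\cdot\dot A\Bigr|
 \le C\|A\|_{L^\infty(Q)},
\end{equation}
where $C$ is independent of $a,w,g$, and
\begin{equation}\label{eq:Adot}
 \dot A(x)=\int_{\R^2}\nabla a(x-y)\bigl(u_n(x)-u_n(y)\bigr)w(y)\,dy+(a*g)(x).
\end{equation}
\end{lemma}

\begin{proof}
The equation for $w$ gives $\partial_tA=-\sum_j\partial_ja*(wu_{n,j})+a*g$.
Thus $A\in W^{1,1}(0,T;C^1(\overline\Omega))$ and
$(\partial_t+u_n\cdot\nabla)A=\dot A$. In the momentum equation,
$m_n\in L^\infty_tL^1_x$ and the fluxes are integrable. So $\varphi=\phi A$
is an admissible test, by mollification in time. By \eqref{eq:divcurl},
\[
 \int_Q\bigl[m_n\cdot(\partial_t+u_n\cdot\nabla)\varphi+F_n\Div\varphi
   -\mu\curl u_n\curl\varphi\bigr]=0 .
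\]
Since $\curl A=0$, the terms in which the derivative falls on $A$ are the two
integrals in \eqref{eq:test}. The other terms contain $A$ undifferentiated.
They are bounded by $C\|A\|_{L^\infty(Q)}$ because of \eqref{eq:bounds}.
\end{proof}

\subsection{Small discs and the momentum bound}

\begin{lemma}[Interaction estimate]\label{lem:discs}
The function $M_r(t)=\sup_{x}\int_{B_r(x)}(\phi\rho_n)(t,y)\,dy$ satisfies
\[
 \int_0^TM_r(t)^2\,dt\le Cr^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $k(\xi)=(r^2+|\xi|^2)^{1/2}$. Then $|\nabla k|\le1$ and
$1/k\le\Delta k\le2/k$. The matrix $\nabla^2k$ is even, bounded and
nonnegative. Apply Lemma~\ref{lem:test} with
\[
 a=\nabla k,\qquad w=\phi\rho_n,\qquad g=\rho_n\partial_t\phi+m_n\cdot\nabla\phi .
\]
By \eqref{eq:bounds}, $|A|+|a*g|\le C$. Symmetrizing in $x$ and $y$, we see
that the first term of \eqref{eq:Adot} contributes
\[
 \frac12\int_0^T\!\!\iint w(x)w(y)\,\bigl(u_n(x)-u_n(y)\bigr)\cdot
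 \nabla^2k(x-y)\bigl(u_n(x)-u_n(y)\bigr)\,dx\,dy\,dt\ \ge0
\]
to $\int_Q\phi\,m_n\cdot\dot A$. Let $R$ be the diameter of $\Omega$. Young's
convolution inequality and the mass bound give
\[
 \int_Q\phi\,p_n\,(\Delta k*w)
 \le C+C\|d_n\|_{L^2(Q)}\|\Delta k*w\|_{L^2(Q)}
 \le C+C\|1/k\|_{L^2(B_R)}\le Cr^{-1/2},
\]
where the last step uses $k^2\ge r|\xi|$. On the other hand $p_n\ge\rho_n$,
and $\Delta k(x-y)\ge1/(3r)$ when $x,y$ lie in one disc of radius $r$. So the
left side is at least $(3r)^{-1}\int_0^TM_r^2\,dt$.
\end{proof}

Define the local size and the local oscillation of a function by
\[
 \langle f\rangle_r(x)=\frac1{\pi r^2}\int_{B_r(x)}|f(y)|\,dy,\qquad
 \omega_r(v)(x)=\frac1{\pi r^2}\int_{B_r(x)}|v(y)-v(x)|\,dy .
\]

\begin{proposition}[Momentum bound]\label{prop:momentum}
For $f\in L^2((0,T)\times\R^2)$ and $v\in L^2(0,T;H^1(\R^2))$,
\begin{equation}\label{eq:momentum}
 \int_Q\phi\,|m_n|\,\langle f\rangle_r\le Cr^{-7/8}\|f\|_{L^2},\qquad
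 \int_Q\phi\,|m_n|\,\omega_r(v)\le Cr^{1/8}\|\nabla v\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
At a fixed time, Jensen's inequality and Fubini's theorem give
\[
 \int\phi\rho_n\langle f\rangle_r^2\le\int\phi\rho_n\langle |f|^2\rangle_r
 \le r^{-2}M_r(t)\,\|f(t)\|_{L^2}^2 .
\]
By Cauchy--Schwarz, the kinetic energy bound and Lemma~\ref{lem:discs},
\[
 \int_Q\phi\,|m_n|\,\langle f\rangle_r
 \le\frac Cr\int_0^TM_r^{1/2}\|f(t)\|_{L^2}\,dt
 \le\frac Cr\Bigl(\int_0^TM_r^2\,dt\Bigr)^{1/4}\|f\|_{L^2}
 \le Cr^{-7/8}\|f\|_{L^2}.
\]
Next, average the inequality
$|v(x+\xi)-v(x)|\le r\int_0^1|\nabla v(x+\theta\xi)|\,d\theta$ over
$\xi\in B_r$. This gives
$\omega_r(v)\le\int_0^r\langle\nabla v\rangle_s\,ds$ almost everywhere. The
second estimate now follows from the first by integration in $s$.
\end{proof}

\section{Weak limits and the convective term}\label{sec:limits}

\subsection{Weak limits}

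For measurable $E\subset\Omega$ and $L\ge1$, \eqref{eq:bounds} gives
\[
 \int_E\rho_n(t)\le L|E|+\frac C{\log(1+L)},\qquad
 \int_E|m_n(t)|\le C\Bigl(\int_E\rho_n(t)\Bigr)^{1/2}
\]
for almost every $t$. By the Dunford--Pettis theorem and weak continuity,
$(\rho_n(t),m_n(t))$ stays for all $n$ and $t$ in one weakly compact subset
of $L^1(\Omega)$. The equations make its pairing with each function in
$C_c^\infty(\Omega)$ equicontinuous in $t$. By the Arzel\`a--Ascoli theorem,
we may pass to a subsequence such that
\begin{equation}\label{eq:weak}
 \begin{aligned}
 (\rho_n(t),m_n(t))&\rightharpoonup(\rho(t),m(t))
   &&\text{in }L^1(\Omega)\text{ for every }t\in[0,T],\\
 u_n&\rightharpoonup u&&\text{in }L^2(0,T;H^1_0(\Omega)).
 \end{aligned}
\end{equation}
The limits $\rho,m$ are weakly continuous, with initial values $\rho_0,m_0$.
Moreover $(\rho_n,m_n)\rightharpoonup(\rho,m)$ in $L^1(Q)$. Put $d=\Div u$.

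We use the fundamental theorem on Young measures
\cite[Theorem~6.2]{Pedregal} in the following form. After a further
extraction there is a measurable family of probability measures on
$[0,\infty)$, indexed by $(t,x)\in Q$, with this property. Let $X$ be a
random variable with the law attached to $(t,x)$. If $G$ is a Carath\'eodory
function and $G(t,x,\rho_n)$ is uniformly integrable on a measurable set
$K\subset Q$, then
\begin{equation}\label{eq:young}
 G(t,x,\rho_n)\rightharpoonup\E\,G(t,x,X)\quad\text{in }L^1(K).
\end{equation}
In particular $\E X=\rho$. We write $X'$ for an independent copy of $X$, and
$\overline b=\E\,b(X)$.

From now on $\eps\in\{1,\frac12,\frac13,\dots\}$. By a diagonal extraction,
$b(\rho_n)d_n$ has a weak limit in $L^2(Q)$ whenever $b$ is a linear
combination of the functions $q_\eps^i$, $1\le i\le4$. We denote this limit
by $\overline{b\,d}$.

\begin{lemma}[Limits of the truncations]\label{lem:trunc}
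Let $b=z_\eps$ or $b=q_\eps$. Then $b(\rho_n(t))\rightharpoonup\overline b(t)$
in $L^2(\Omega)$ for almost every $t$, and
\begin{equation}\label{eq:limitren}
 \partial_t\overline b+\Div(\overline b\,u)=\overline{\widehat b\,d}
 \quad\text{on }(0,T)\times\R^2,
\end{equation}
with initial value $b(\rho_0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ren}, for each $\psi\in C_c^\infty(\R^2)$ the functions
$t\mapsto\int b(\rho_n)\psi$ have bounded, equicontinuous representatives.
Their weak limit is $\int\overline b\psi$, so they converge uniformly. This
proves the first claim. Let $B$ be a disc containing $\overline\Omega$. By
Rellich's theorem and dominated convergence, $b(\rho_n)\to\overline b$ in
$L^2(0,T;H^{-1}(B))$. Pairing with $u_n$ gives
$b(\rho_n)u_n\rightharpoonup\overline b\,u$ in $L^2(Q)$. Also
$b(\rho_{0,n})\to b(\rho_0)$ in $L^1$. We can therefore pass to the limit in
\eqref{eq:ren}.
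\end{proof}

\subsection{Convection}

\begin{proposition}[Limit of the convective term]\label{prop:conv}
We have $m_n\otimes u_n\to m\otimes u$ in $\mathcal D'(Q)$.
\end{proposition}

\begin{proof}
By weak lower semicontinuity, \eqref{eq:momentum} also holds with $m$ in
place of $m_n$. Since $|v-\eta_r*v|\le C\omega_r(v)$, we obtain
\[
 \int_Q\phi\,|m_n|\,|u_n-\eta_r*u_n|+\int_Q\phi\,|m|\,|u-\eta_r*u|\le Cr^{1/8}.
\]
It therefore suffices to pass to the limit, for fixed $r$ and
$\psi\in C_c^\infty(Q)$, in
\[
 \int_Q\psi\,m_n\otimes(\eta_r*u_n)=\int_Q\bigl(\eta_r*(\psi m_n)\bigr)\otimes u_n .
\]
By \eqref{eq:weak}, $\eta_r*(\psi m_n)\to\eta_r*(\psi m)$ pointwise and
boundedly, hence in $L^2(Q)$. Since $u_n\rightharpoonup u$ in $L^2(Q)$, the
claim follows.
\end{proof}

\section{Effective viscous flux at small scales}\label{sec:flux}

We now prove \eqref{intro:flux} and draw its two consequences.

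\begin{proposition}[Flux estimate]\label{prop:flux}
For $b\in\mathcal B$ and $w_n=b(\rho_n)$,
\begin{equation}\label{eq:flux}
 \Bigl|\int_Q\phi\,F_n\,(w_n-\eta_h*w_n)\Bigr|
 \le Ch^{1/8}\bigl(\|b\|_\infty+\|\widehat b\|_\infty\bigr),
\end{equation}
with $C$ independent of $b$.
\end{proposition}

\begin{proof}
We may assume $\|b\|_\infty+\|\widehat b\|_\infty=1$. The field
$a(\xi)=\xi\,\eta_r(\xi)$ is a gradient, because $\eta$ is radial. It is
supported in $B_r$ and satisfies
\[
 |a|\le Cr^{-1},\qquad|\nabla a|\le Cr^{-2},\qquad
 \Div a=-r\,\partial_r\eta_r .
\]
Apply Lemma~\ref{lem:test} with $w=w_n$ and $g=\widehat b(\rho_n)d_n$, as
\eqref{eq:ren} allows. Here
\[
 |A|\le Cr,\qquad|\dot A|\le C\omega_r(u_n)+Cr\langle d_n\rangle_r .
\]
Proposition~\ref{prop:momentum} gives
$\int_Q\phi|m_n||\dot A|\le Cr^{1/8}$. Hence \eqref{eq:test} yields
\[
 \Bigl|r\frac d{dr}\int_Q\phi\,F_n\,(\eta_r*w_n)\Bigr|\le Cr^{1/8}.
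\]
Divide by $r$ and integrate over $0<r<h$. As $r\to0$, $\eta_r*w_n\to w_n$
boundedly and almost everywhere, and $F_n\in L^1(Q)$. This gives
\eqref{eq:flux}.
\end{proof}

\begin{corollary}[Pressure tails]\label{cor:tail}
We have
\begin{equation}\label{eq:tail}
 \int_{\{\rho_n\ge1/\eps\}}\phi\,p_n\le C\eps^{1/17}.
\end{equation}
Consequently, on each compact $K\subset Q$, the functions $p_\delta(\rho_n)$
with $n$ large are uniformly integrable, and $p_n-p_\delta(\rho_n)\to0$ in
$L^1(K)$.
\end{corollary}

\begin{proof}
Take $b=\eps z_\eps$, so that $0\le b\le1$ and $\widehat b=b^2$. Since
$w_n\le\eps\rho_n$, the mass bound gives $\eta_h*w_n\le C\eps h^{-2}$ and
$\|w_n\|_{L^2(Q)}\le C\eps^{1/2}$. Therefore
\begin{align*}
 \int_Q\phi\,p_nw_n
 &=\int_Q\phi F_n(w_n-\eta_h*w_n)+\int_Q\phi F_n(\eta_h*w_n)
   +\nu\int_Q\phi\,d_nw_n\\
 &\le C\bigl(h^{1/8}+\eps h^{-2}+\eps^{1/2}\bigr).
\end{align*}
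Choose $h=\eps^{8/17}$, and note that $w_n\ge\frac12$ where
$\rho_n\ge1/\eps$. This proves \eqref{eq:tail}. The other claims follow,
since $p_{\delta_n}\to p_\delta$ locally uniformly and
$p_\delta\le2p_{\delta_n}$ for large $n$.
\end{proof}

\begin{corollary}[Flux inequality]\label{cor:flux}
For $b=z_\eps$ and $b=q_\eps$, almost everywhere in $Q$,
\begin{equation}\label{eq:fluxineq}
 \nu\bigl(\overline{b\,d}-\overline b\,d\bigr)
 \ge\tfrac12\E\bigl[(X-X')(b(X)-b(X'))\bigr]\ge0 .
\end{equation}
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:tail} and \eqref{eq:young}, weakly in $L^1$ on compact
subsets of $Q$,
\[
 F_n\rightharpoonup F:=\E\,p_\delta(X)-\nu d,\qquad
 F_nb(\rho_n)\rightharpoonup W:=\E[p_\delta(X)b(X)]-\nu\,\overline{b\,d}.
\]
By Lemma~\ref{lem:trunc}, $\eta_h*b(\rho_n)\to\eta_h*\overline b$ boundedly
and almost everywhere. The product of such a sequence with a weakly
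convergent sequence in $L^1$ converges weakly to the product of the limits,
by Egorov's theorem. Let $n\to\infty$ in \eqref{eq:flux}, and then $h\to0$.
We obtain $\int_Q\phi(W-F\overline b)=0$ for every $\phi$, so
$W=F\overline b$. This means that
\[
 \nu\bigl(\overline{b\,d}-\overline b\,d\bigr)
 =\tfrac12\E\bigl[(p_\delta(X)-p_\delta(X'))(b(X)-b(X'))\bigr].
\]
Both $b(s)$ and $p_\delta(s)-s$ are nondecreasing, and \eqref{eq:fluxineq}
follows.
\end{proof}

\section{Square-root variance and strong convergence}\label{sec:strong}

Put $D_*=\sup_n\|d_n\|_{L^2(Q)}^2$. The next lemma is the oscillation bound
of \cite{F01,FNP}, in the centered form used in \cite{Yu}.

\begin{lemma}[Oscillation bound]\label{lem:osc}
We have $\int_Q\E|X-X'|^2\le2\nu^2D_*$.
\end{lemma}

\begin{proof}
Write $z=z_\eps$ and $V_\eps=\Var z(X)=\frac12\E|z(X)-z(X')|^2$. This is a
bounded function on $Q$. Since $z$ is increasing and $1$-Lipschitz,
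\eqref{eq:fluxineq} gives $V_\eps\le\nu(\overline{z\,d}-\overline z\,d)$.
By Cauchy--Schwarz and \eqref{eq:young},
\[
 \int_QV_\eps\le\nu\lim_{n\to\infty}\int_Q(z(\rho_n)-\overline z)\,d_n
 \le\nu D_*^{1/2}\Bigl(\int_QV_\eps\Bigr)^{1/2}.
\]
Thus $\int_QV_\eps\le\nu^2D_*$. Let $\eps\to0$ and use Fatou's lemma.
\end{proof}

\begin{proposition}[Strong convergence of the density]\label{prop:strong}
We have $\rho_n\to\rho$ in $L^1(Q)$.
\end{proposition}

\begin{proof}
Write $q=q_\eps$, $Y=q(X)$ and $Y'=q(X')$. We compute separately the two
terms of $\Var Y=\overline{q^2}-\overline q^{\,2}$.

Integrating \eqref{eq:limitren} for $b=z_\eps=q^2$ over the plane, and using
\eqref{eq:zq}, we get for almost every $t$
\begin{equation}\label{eq:second}
 \int_\Omega\overline{q^2}(t)
 =\int_\Omega q(\rho_0)^2+\eps\int_0^t\!\int_\Omega\overline{q^4d}.
\end{equation}

For $b=q$, equation \eqref{eq:limitren} reads
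\[
 \partial_t\overline q+\Div(\overline q\,u)=G,\qquad
 G=\tfrac12\bigl(\overline{q\,d}+\eps\,\overline{q^3d}\bigr)\in L^2 .
\]
The commutator lemma \cite[Lemma~II.1]{DL} states that, for a bounded,
compactly supported $w$ and $u\in L^2_tH^1_x$,
\[
 \Div\bigl((\eta_h*w)u\bigr)-\eta_h*\Div(wu)\to0
 \quad\text{in }L^1((0,T)\times\R^2)\text{ as }h\to0 .
\]
Convolve the equation for $\overline q$ with $\eta_h$. The function
$\eta_h*\overline q$ is bounded, absolutely continuous in time, and equal to
$\eta_h*q(\rho_0)$ at $t=0$. Multiply by $2\eta_h*\overline q$, integrate,
and let $h\to0$. For almost every $t$, this gives
\begin{equation}\label{eq:first}
 \begin{aligned}
 \int_\Omega\overline q^{\,2}(t)-\int_\Omega q(\rho_0)^2
 &=\int_0^t\!\int_\Omega\bigl(2\overline q\,G-\overline q^{\,2}d\bigr)\\
 &=\int_0^t\!\int_\Omega\overline q\,\bigl(\overline{q\,d}-\overline q\,d\bigr)
  +\eps\int_0^t\!\int_\Omega\overline q\;\overline{q^3d}.
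 \end{aligned}
\end{equation}

The first integral in the last line is nonnegative by \eqref{eq:fluxineq}.
Subtract \eqref{eq:first} from \eqref{eq:second}. By Cauchy--Schwarz and
\eqref{eq:young},
\begin{equation}\label{eq:var}
 \begin{aligned}
 \int_\Omega(\Var Y)(t)
 &\le\lim_{n\to\infty}\int_0^t\!\int_\Omega
   \eps\,q(\rho_n)^3\bigl(q(\rho_n)-\overline q\bigr)\,d_n\\
 &\le D_*^{1/2}\Bigl(\int_Q\E\bigl[\eps^2Y^6(Y-\overline q)^2\bigr]\Bigr)^{1/2}.
 \end{aligned}
\end{equation}
By Jensen's inequality in $X'$, replacing $\overline q$ by $Y'$ can only
increase the last expectation. Moreover
$Y|Y-Y'|\le|Y^2-(Y')^2|\le|X-X'|$, so
\[
 \eps^2Y^6(Y-Y')^2\le\Bigl(\frac{\eps X}{1+\eps X}\Bigr)^2|X-X'|^2 .
\]
This tends to zero with $\eps$ and is dominated by $|X-X'|^2$. By
Lemma~\ref{lem:osc} and dominated convergence, the right side of
\eqref{eq:var} tends to zero. It does not depend on $t$, so Fatou's lemma
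gives
\[
 \int_Q\E\bigl|\sqrt X-\sqrt{X'}\bigr|^2
 \le2\liminf_{\eps\to0}\int_Q\Var q_\eps(X)=0 .
\]
Hence $X=\rho$ almost surely, at almost every $(t,x)$. Applying
\eqref{eq:young} to the uniformly integrable sequence $|\rho_n-\rho|$, we
conclude that $\int_Q|\rho_n-\rho|\to\int_Q\E|X-\rho|=0$.
\end{proof}

\section{Passage to the limit and global existence}\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:strong}, we may assume that $\rho_n\to\rho$ almost
everywhere. Taking weak $L^1$ limits in $m_n/(1+\rho_n)=z_1(\rho_n)u_n$ gives
$m=\rho u$. Property (i) and equation \eqref{weak:mass} then follow from
\eqref{eq:weak}. For $b\in\mathcal B$, the functions $b(\rho_n)$ and
$\widehat b(\rho_n)$ converge strongly in $L^2(Q)$, so \eqref{eq:ren} passes
to the limit. Constants satisfy \eqref{weak:ren} because $u\in L^2_tH^1_0$.
This proves (iii).

The energy inequality for $(\rho_n,u_n)$ remains true with all integrals over
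$\Omega$, since both sides increase by $|\Omega\setminus\Omega_n|$. For almost
every $t$ it holds for all $n$. The functionals $\mathcal E_0$ and
$\int\rho^\beta$ are convex, and lower semicontinuous on $L^1$ by Fatou's
lemma. They are therefore weakly lower semicontinuous. So is the dissipation
on $L^2_tH^1_0$, by \eqref{eq:divcurl}. Thus \eqref{eq:weak} gives (iv).

Corollary~\ref{cor:tail} and Vitali's theorem show that
$p_n\to p_\delta(\rho)$ in $L^1$ on compact subsets of $Q$. The convective
term converges by Proposition~\ref{prop:conv}. These two sequences and their
limits are bounded in $L^\infty_tL^1_x$, so short time intervals contribute
uniformly little. It follows that $p_n\to p_\delta(\rho)$ in
$L^1((0,T)\times D)$ for $D\Subset\Omega$, and that \eqref{weak:mom} holds
for $\varphi\in C_c^\infty([0,T)\times\Omega)$.

Finally, let $\varphi$ be any test function as in (ii). Then
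$|\varphi|\le C\dist(x,\partial\Omega)$. Choose $\chi_j\in C_c^\infty(\Omega)$
with $0\le\chi_j\le1$, $|\nabla\chi_j|\le Cj$, and $\chi_j=1$ where
$\dist(x,\partial\Omega)\ge1/j$. The fields $\chi_j\varphi$ and their first
derivatives converge boundedly and pointwise in $\Omega$ to those of
$\varphi$. Dominated convergence gives \eqref{weak:mom} for $\varphi$.
\end{proof}

\begin{remark}\label{rem:yu}
The stability theorem of \cite{Yu} has an additional hypothesis, which bounds
$\rho_n$ in $L^{9/8}((0,T)\times D)$ for $D\Subset\Omega$. It also names two
further topologies, and we recover these as follows. With that bound and
\eqref{eq:bounds}, interpolation bounds $\rho_n$ locally in
$L^4_tL^{32/31}_x$. Now $|m_n|=\rho_n^{2/3}(\rho_n|u_n|^2)^{1/3}|u_n|^{1/3}$,
and $u_n$ is bounded in $L^2_tL^{192}_x$. By H\"older's inequality, $m_n$ is
locally bounded in $L^3_tL^{96/95}_x$ and $m_n\otimes u_n$ in
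$L^{6/5}_tL^{192/191}_x$. So $m_n\otimes u_n$ converges weakly in the latter
space. For $\chi\in C_c^\infty(\Omega)$, the momentum equation bounds
$\partial_t(\chi m_n)$ in $L^2_tH^{-3}_x$. The Aubin--Lions lemma then gives
$\chi m_n\to\chi\rho u$ in $L^2_tW^{-1,192/95}_x$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that the solutions in Theorem~\ref{thm:A} are defined on intervals
$(0,T_n)$ with $T_n\to\infty$. Applying the theorem for $T=1,2,\dots$ and
taking a diagonal subsequence, we obtain a global solution, with convergence
on every $Q_T$. We use this twice.

\emph{Step 1: Fixed artificial pressure in $\Omega$.}
Let $\delta>0$, and take data that satisfy \eqref{eq:data} and have bounded
density. Exhaust $\Omega$ by smooth domains $\Omega_j\Subset\Omega$.
Proposition~\ref{prop:classical} gives a solution on $(0,j)\times\Omega_j$
with pressure $p_\delta$ and the restricted data. These data and their
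energies converge by dominated convergence. Theorem~\ref{thm:A}, with
$\delta_j=\delta$, gives a global solution in $\Omega$ with pressure
$p_\delta$.

\emph{Step 2: Removal of the artificial pressure.}
Let $(\rho_0,m_0)$ be the data of the theorem. Both are integrable, since
their energy is finite. Set
\[
 (\rho_{0,n},m_{0,n})=(\rho_0,m_0)\,\mathbf 1_{\{\rho_0\le n\}},\qquad
 \delta_n=n^{-\beta}.
\]
By dominated convergence, these data tend to $(\rho_0,m_0)$ in $L^1(\Omega)$,
and $\mathcal E_0(\rho_{0,n},m_{0,n})\to\mathcal E_0(\rho_0,m_0)$. Also
$\delta_n\int\rho_{0,n}^\beta\le n^{-1}\int\rho_0\to0$. Step~1 gives global
solutions in $\Omega$ with these data and pressures $p_{\delta_n}$. Apply
Theorem~\ref{thm:A} with $\Omega_n=\Omega$ and $\delta=0$. A subsequence
converges to a global solution with pressure $p(\rho)=\rho$ and data
$(\rho_0,m_0)$, and the densities converge strongly in $L^1(Q_T)$ for every
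finite $T$.
\end{proof}

\end{document}
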